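\documentclass[nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\begin{document}

\title{A selection rule separating scalar ultralight dark matter from gravitational-wave sources and backgrounds in LISA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar ultralight dark matter (ULDM) would shake the LISA test masses and produce a spectral line similar to that of a galactic binary. Simulations have shown that the two can be told apart for one binary and one direction of the dark matter wind. We treat all source parameters, and any number of sources, analytically. In the long-wavelength limit, the product of two circular combinations of the $A$ and $E$ channels contains only non-negative harmonics of the orbital frequency for a gravitational wave, and only non-positive ones for ULDM. As a result, a binary with any position, polarization and phase evolution leaves at least $10\%$ of the squared signal-to-noise ratio of a plane-wave ULDM signal unexplained. This is nearly optimal, since a binary at the ecliptic pole can leave as little as $11.1\%$. We bound the finite armlength correction explicitly. The rule also gives a ULDM estimator whose mean is unaffected by any number of independent binaries and by any stationary background, and we derive false-alarm bounds. Independence is necessary: eleven tuned binaries reproduce a coherent ULDM signal exactly.
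\end{abstract}

\maketitle

\section{Introduction}

Ultralight bosonic fields are among the simplest candidates for dark matter (DM). In the Galaxy, ultralight dark matter (ULDM) behaves as a classical wave with a relative linewidth of order $10^{-6}$ \cite{Foster}. If it couples to ordinary matter, it makes free test masses oscillate, and space-based gravitational wave (GW) detectors such as LISA \cite{LISA} can measure this motion \cite{Morisaki,Yu,YaoTang,Jiang}. The signal lies in the band where LISA will also record thousands of galactic binaries (GBs) and a confusion foreground. A detection of ULDM therefore requires a way to exclude these sources.

Three methods have been proposed. Xu \textit{et al.} \cite{Xu} use a channel that cancels GWs from one chosen direction. It also suppresses the scalar signal at low frequency, by a factor of order $10^{-5}$ in power in their example at 1 mHz. Yao \textit{et al.} \cite{Yao} show that the orbital motion splits a GW line into more harmonics than a ULDM line, and illustrate the difference with an example. Gu\'e, Wolf and Hees \cite{Gue} perform Bayesian model selection with realistic orbits. They find decisive Bayes factors for one GB and for one wind direction, at 4.215 mHz. None of these works bounds the confusion over the whole parameter space. Ref.~\cite{Gue} also leaves open the case of many GBs and of stochastic backgrounds.

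We address both questions with a selection rule on the \emph{sign} of the annual harmonics. For an unpolarized background, the GW half of this rule is implicit in the correlation analysis of Seto and Cooray \cite{Seto,SetoCooray}, whose aim was to map the Galaxy (see also \cite{Mathur}). To our knowledge, the opposite behaviour of ULDM and its consequences have not been noted. The main consequences are:
\begin{enumerate}
\item a lower bound on the mismatch, and hence on the Bayes factor, between a plane-wave ULDM signal and \emph{every} GB, with a constant within about $10\%$ of the best possible;
\item a ULDM estimator that is blind, on average, to an arbitrary population of independent GW sources, together with false-alarm bounds;
\item explicit GW signals that mimic ULDM, which show how far such results can go.
\end{enumerate}

Sec.~\ref{sec:motion} recalls the motion induced by ULDM, and Sec.~\ref{sec:signatures} derives the selection rule. We apply it to one source in Sec.~\ref{sec:single} and to populations in Sec.~\ref{sec:pop}. Sec.~\ref{sec:discussion} discusses its limitations. Technical steps are given in the appendices. All results are analytic.

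\section{Test mass motion induced by scalar dark matter}\label{sec:motion}

A scalar field $\phi$ changes the mass of a body by a fraction $Q\phi$, where $Q$ is the dilatonic charge of the body \cite{Damour}. For a plane wave of frequency $f=\omega/2\pi$, the resulting acceleration is given in Sec.~II of \cite{Gue}. It displaces each test mass by $\mathrm{Re}[\vec a\,e^{i\omega t}]$, with
\begin{equation}\label{eq:a}
\vec a\propto Q\left[\vec V+v_0(-\sin\alpha,\cos\alpha,0)\right].
\end{equation}
Here $\vec V$ is the velocity of the Sun relative to the wave (the wind), $v_0\simeq30$ km/s is the orbital speed, and $\alpha=2\pi t/\mathrm{yr}$ is the orbital phase. Setting $v_0=0$ gives the model of \cite{Gue}. A plane axion wave gives the same form at twice the field frequency.

The real halo is a sum of such waves with independent phases \cite{Foster,YaoTang}. Their velocities have a mean $\vec V_\odot$ and a dispersion $\sigma$ in each component. We treat the plane wave first and the stochastic field in Sec.~\ref{sec:stoch}.

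\section{Theoretical signatures in space-based GW detectors}\label{sec:signatures}

We make four assumptions:
\begin{enumerate}
\item[(i)] The constellation is a rigid equilateral triangle of side $L$, whose motion during a light round trip is neglected \cite{Rubbo}.
\item[(ii)] The ULDM displacement is the same on the three spacecraft, as in the transfer function used in \cite{Gue}.
\item[(iii)] The data span a whole number of years.
\item[(iv)] Over the narrow band of interest, the noises in the time delay interferometry (TDI) channels $A$ and $E$ \cite{Prince} are Gaussian, independent and white, with the same spectral density $S_n$.
\end{enumerate}
We write $\delta=\omega L/c=0.0524\,(f/\mathrm{mHz})$. A bar denotes complex conjugation, and dot products do not conjugate.

\subsection{Orbits and circular TDI combinations}

Relative to the center of the constellation, spacecraft $j=1,2,3$ is at $L\hat r_j/\sqrt3$, where
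\begin{equation}\label{eq:e}
\hat r_j=\sqrt2\,\mathrm{Re}\left(\vec e\,e^{-i\varphi_j}\right),\qquad
\vec e=-\frac{3(\hat x+i\hat y)+2\sqrt3\,w\,\hat z-w^2(\hat x-i\hat y)}{4\sqrt2},
\end{equation}
with $\varphi_j=2\pi(j-1)/3$ and $w=e^{i\alpha}$. These are the standard orbits to first order in the eccentricity \cite{Rubbo}, in ecliptic axes with a suitable origin of longitude. The vector $\vec e$ satisfies $\vec e\cdot\vec e=0$ and $\vec e\cdot\bar{\vec e}=1$. The property that matters below is that it is a \emph{polynomial} in $w$.

Let $X_1,X_2,X_3$ be the complex envelopes, around the frequency $f$, of the Michelson combinations $X,Y,Z$. We define the circular combinations
\begin{equation}\label{eq:z}
z_\pm=\mp\frac{i}{\sqrt3}\sum_j e^{\mp i\varphi_j}X_j ,
\end{equation}
which are a unitary transformation of $(A,E)$. For $z=(z_+,z_-)$ we use the scalar product
\begin{equation}
\langle z,z'\rangle=\frac1{2S_n}\int dt\,\left(\bar z_+z'_++\bar z_-z'_-\right).
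\end{equation}
The log-likelihood of a signal $s$ is then $-\|z-s\|^2$ up to a constant. Its signal-to-noise ratio (SNR) $\rho$ is given by $\rho^2=2\|s\|^2$.

\subsection{Scalar ultralight dark matter}

Appendix~\ref{ap:tdi} shows that, up to a constant factor and for any $\delta$, the ULDM signal is
\begin{equation}\label{eq:d}
d=\left(\bar{\vec e}\cdot\vec a,\ \vec e\cdot\vec a\right).
\end{equation}
For a plane wave, write $V_x+iV_y=V_\perp e^{i\lambda}$. Eqs.~\eqref{eq:a} and \eqref{eq:e} give
\begin{equation}\label{eq:plane}
d\propto(p,\bar p),\qquad p=V_\perp e^{-i\lambda}\left(3+by-y^2\right),\qquad
y=e^{i\lambda}\bar w,\qquad b=\frac{2\sqrt3\,V_z-4iv_0}{V_\perp}.
\end{equation}

\subsection{Quasi-monochromatic gravitational waves}

Consider a plane GW with a constant complex polarization tensor $h$. For $\delta\to0$, its signal is (Appendix~\ref{ap:tdi})
\begin{equation}\label{eq:g}
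g=u(t)\left(\vec e\cdot h\cdot\vec e,\ \bar{\vec e}\cdot h\cdot\bar{\vec e}\right),\qquad |u(t)|=1 .
\end{equation}
The factor $u$ contains the frequency offset, the frequency drift and the Doppler modulation. We allow it to be an \emph{arbitrary} slowly varying phase. The family \eqref{eq:g} therefore contains the usual eight-parameter GB model, as well as binaries accelerated by a third body and the spectral components of a stationary background.

\subsection{Selection rule}

Consider the equal-time product $P[z]=z_+\bar z_-$. The phase $u$ cancels in it, and we find
\begin{subequations}\label{eq:rule}
\begin{align}
P[g]&=(\vec e\cdot h\cdot\vec e)(\vec e\cdot\bar h\cdot\vec e)=\sum_{n=0}^{8}P_n\,e^{+in\alpha},\\
P[d]&=(\bar{\vec e}\cdot\vec a)(\bar{\vec e}\cdot\bar{\vec a})=\sum_{n=0}^{4}q_n\,e^{-in\alpha},
\end{align}
\end{subequations}
with constant coefficients. The second line holds for a constant $\vec a$ and, by Eq.~\eqref{eq:plane}, for a plane wave with $v_0\ne0$.

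\emph{GWs and ULDM thus occupy opposite sides of the annual spectrum of $P$, and share only the constant term.} The reason is the threefold symmetry of LISA. It places the spin $+2$ part of a tensor and the spin $-1$ part of a vector in the same channel, and the rolling of the triangle shifts them in opposite directions. The spectrum of a single Michelson channel mixes the two sides and hides the rule.

To use the rule, take any filter of the form
\begin{equation}\label{eq:filter}
\Omega(t)=\sum_{n\ge1}\Omega_n\bar w^n,\qquad|\Omega(t)|=1 ,
\end{equation}
and define
\begin{equation}
Wz=(\Omega z_-,\bar\Omega z_+),\qquad
\mathcal Y[z]=\langle z,Wz\rangle=\frac1{S_n}\mathrm{Re}\int dt\,\bar\Omega\,P[z].
\end{equation}
The operator $W$ is Hermitian and satisfies $W^2=1$. The product $\bar\Omega P[g]$ has only strictly positive harmonics, so that
\begin{equation}\label{eq:null}
\mathcal Y[g]=0\qquad(\delta\to0)
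\end{equation}
for every direction, polarization and phase evolution. With the full frequency-dependent response, Appendix~\ref{ap:arm} proves that for $\delta\le1$ ($f\le19$ mHz)
\begin{equation}\label{eq:eta}
|\mathcal Y[g]|\le\sin(2\eta)\,\|g\|^2,\qquad \eta=0.18\,\delta+0.30\,\delta^2 .
\end{equation}

The response to ULDM is measured by $\kappa=\mathcal Y[d]/\|d\|^2\le1$, and it is not suppressed at low frequency. Appendix~\ref{ap:filter} constructs explicit filters for which
\begin{equation}\label{eq:kappa}
\kappa\ge\tfrac35\quad\text{for every plane wave},\qquad
\kappa\ge0.99\quad\text{for the mean halo wind}.
\end{equation}
By the mean halo wind we mean that of \cite{Gue}, with speed 300 km/s and ecliptic latitude $59.91^\circ$.

\section{Discriminating ULDM from a single GW source}\label{sec:single}

\subsection{Methodology}

We define the mismatch
\begin{equation}
\mathcal M(d,g)=1-\frac{|\langle d,g\rangle|^2}{\|d\|^2\|g\|^2}.
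\end{equation}
It is the fraction of the squared SNR of either signal that remains after the best multiple of the other is subtracted.

Let $\vartheta(z)\in[0,\pi/2]$ be the angle between $z$ and the $+1$ eigenspace of $W$, so that $\cos2\vartheta(z)=\mathcal Y[z]/\|z\|^2$. The Cauchy--Schwarz inequality in each of the two eigenspaces gives
\begin{equation}\label{eq:CS}
|\langle z,z'\rangle|\le\|z\|\|z'\|\cos\left[\vartheta(z)-\vartheta(z')\right].
\end{equation}
For ULDM, $\vartheta(d)=\pi/4-\frac12\arcsin\kappa$. For a GW, Eq.~\eqref{eq:eta} gives $\vartheta(g)\ge\pi/4-\eta$. Therefore
\begin{equation}\label{eq:main}
\boxed{\ \mathcal M(d,g)\ge\sin^2\theta\ \text{ for all }g,\qquad\theta=\tfrac12\arcsin\kappa-\eta\ }
\end{equation}
whenever $\theta\ge0$. For $\delta\to0$ the bound equals $\frac12(1-\sqrt{1-\kappa^2})$.

Eq.~\eqref{eq:CS} also shows that a perturbation of relative norm $\epsilon$ changes $\vartheta$ by at most $\arcsin\epsilon$. A modeling error of this size in either signal thus lowers $\theta$ by at most $\arcsin\epsilon$.

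\subsection{Results}

\subsubsection{Plane-wave signal}

Combining Eqs.~\eqref{eq:kappa} and \eqref{eq:main}, we obtain in the long-wavelength limit
\begin{equation}\label{eq:tenth}
\mathcal M\ge\frac1{10}
\end{equation}
for every wind velocity and every GB. Table~\ref{tab} includes the finite armlength correction. The bound for an arbitrary wind remains positive up to 14 mHz, and the bound for the mean halo wind up to 19 mHz.

\begin{table}[h]
\begin{tabular}{l|cccc}
\hline
 & $\delta\to0$ & 1 mHz & 4.215 mHz & 10 mHz\\
\hline
Any wind & 0.100 & 0.093 & 0.069 & 0.020\\
Mean halo wind & 0.429 & 0.419 & 0.376 & 0.262\\
\hline
\end{tabular}
\caption{Lower bounds \eqref{eq:main} on the mismatch between a plane-wave ULDM signal and any GB, rounded down.}
\label{tab}
\end{table}

\subsubsection{A binary that nearly saturates the bound}

A source at the ecliptic pole has no Doppler modulation. Its tensor is a combination of $(\hat x\mp i\hat y)\otimes(\hat x\mp i\hat y)$, with amplitudes proportional to $h_R$ and $h_L$. For $\delta\to0$, Eq.~\eqref{eq:g} becomes
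\begin{equation}\label{eq:polar}
g=\left(9h_R+w^4h_L,\ \bar w^4h_R+9h_L\right).
\end{equation}
Any pair $(h_R,h_L)$ is produced by a binary with suitable amplitude, phase, inclination and polarization angle.

Now take a constant $\vec a$ in the ecliptic plane, and set $a_\pm=a_x\pm ia_y$. Then $d\propto(3a_--a_+\bar w^2,\ 3a_+-a_-w^2)$. Choosing $h_R=a_-$ and $h_L=a_+$ gives
\begin{equation}\label{eq:worst}
\mathcal M=1-\frac{27^2}{82\times10}=\frac{91}{820}\simeq0.111 .
\end{equation}
The smallest long-wavelength mismatch over all winds and all GBs, for $v_0=0$, therefore lies between $0.100$ and $0.111$. In particular, a single GB can absorb $89\%$ of a ULDM signal. The wind direction simulated in \cite{Gue} is a much more favorable case.

\subsubsection{Model comparison}

A mismatch bound gives a Bayes factor bound in the usual way \cite{Cornish}. Take a noise-free ULDM injection of SNR $\rho$, as in \cite{Gue}. Every GB has likelihood at most $\exp(-\frac12\rho^2\sin^2\theta)$, and so does the evidence of the GB model, whatever its prior. The ULDM evidence is at least $\pi_1/e$, where $\pi_1$ is the prior probability of the templates within unit distance of $d$. Hence
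\begin{equation}\label{eq:bayes}
\ln\mathcal B\ge\tfrac12\rho^2\sin^2\theta-1+\ln\pi_1 .
\end{equation}
The same argument applies to a GB injection, with the two models exchanged. If a noise realization $\nu$ is added, the log-likelihood ratio between $d$ and $g$ is at least $D(D-2\|\nu\|)$, where $D=\|d-g\|\ge\rho\sin\theta/\sqrt2$. The leading term in $\rho$ is therefore unchanged.

The simulation of \cite{Gue} provides a check. Its ULDM injection has SNRs 77 and 65 in $A$ and $E$, and the best GB fit leaves residuals with SNRs 51 and 52. This is a mismatch of $0.52$, compared with our bound of $0.376$. The first term of Eq.~\eqref{eq:bayes} is $1.9\times10^3$, consistent with the reported order of magnitude $10^3$. Their best-fitting GB also lies within $3^\circ$ of the ecliptic pole.

\subsubsection{Stochastic field}\label{sec:stoch}

We now sum over the halo waves, and denote the average over realizations by $\mathbb E$. Since the phases are independent,
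\begin{equation}
\mathbb E[\vec a\,\vec a^{\,\dagger}]\propto\sigma^2\mathbb 1+\vec U\vec U^T
\end{equation}
at each time, where $\vec U$ is the bracket in Eq.~\eqref{eq:a} evaluated at $\vec V=\vec V_\odot$. No assumption on the coherence time is needed. The isotropic term does not contribute to $P$, because $\bar{\vec e}\cdot\bar{\vec e}=0$. Using the filter adapted to $\vec V_\odot$, we find
\begin{equation}\label{eq:kbar}
\kappa_h\equiv\frac{\mathbb E\,\mathcal Y[d]}{\mathbb E\|d\|^2}
=\kappa\,\frac{V_\perp^2(10+|b|^2)}{V_\perp^2(10+|b|^2)+32\sigma^2}\simeq0.44 .
\end{equation}
The numerical value is for $V_\odot=230$ km/s, $\sigma=155$ km/s and the same latitude as above.

The function $\frac12(1-\sqrt{1-\kappa^2})$ is even and convex. For $\delta\to0$, Jensen's inequality with weight $\|d\|^2$ therefore gives
\begin{equation}
\frac{\mathbb E\inf_g\|d-g\|^2}{\mathbb E\|d\|^2}\ge\frac{1-\sqrt{1-\kappa_h^2}}2\ge0.05 ,
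\end{equation}
even though the GB is chosen separately for each realization.

Over times short compared with the coherence time, and for $v_0=0$, one realization is a constant complex vector $\vec a$. This also describes vector ULDM. For every such $\vec a$, Appendix~\ref{ap:filter} gives a filter with $\kappa>1/21$. This bound is weak, but it excludes an exact degeneracy with one GB in the long-wavelength limit.

\section{Discriminating ULDM from a population of GW sources}\label{sec:pop}

\subsection{Methodology}

We now consider data of the form
\begin{equation}\label{eq:pop}
z=d+\sum_m\xi_mg_m+\nu ,
\end{equation}
where $\nu$ is the noise and each $g_m$ is a GW signal of the kind considered above. The $\xi_m$ are independent of each other, of $d$ and of $\nu$, and have zero mean and unit variance. For an individual binary, $\xi_m$ is a uniformly distributed phase factor. For a component of a Gaussian background, it is a circular complex Gaussian variable. The number, amplitudes, directions, polarizations and frequencies of the components are arbitrary.

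We keep a band of $M\ge2$ complex Fourier amplitudes that contains $d$, and restrict $W$ to it. Each component is treated as lying wholly inside or wholly outside this band. For a component that loses a fraction $\epsilon^2$ of its power at an edge, $\eta$ must be increased by $\arcsin\epsilon$.\footnote{If the spectrum is flat across the edges, they do not bias $\mathcal Y$ at all for $\delta\to0$. The covariance of a component averaged over frequency is then proportional to the product of $g(t)g^\dagger(t)$ and a Dirac function of the time lag. In the Fourier basis, its off-diagonal block contains only the harmonics of $P[g]$. These are disjoint from the harmonics of $\Omega$, so its trace against $W$ vanishes on any band.}

\subsection{Results}

\subsubsection{An estimator blind to the GW population}

The cross terms in Eq.~\eqref{eq:pop} average to zero. Stationary noise gives a constant $\mathbb EP$, which the filter rejects. Thus $\mathbb E\,\mathcal Y[z]=\mathbb E\,\mathcal Y[d]+\sum_m\mathcal Y[g_m]$, and Eq.~\eqref{eq:null} gives
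\begin{equation}\label{eq:unbiased}
\boxed{\ \mathbb E\,\mathcal Y[z]=\kappa_h\,\mathbb E\|d\|^2\qquad(\delta\to0).\ }
\end{equation}
So $\mathcal Y/\kappa_h$ is an unbiased estimator of the ULDM power, which is proportional to $Q^2$. It requires no catalog of binaries and no model of the background. This remains true for an anisotropic background that has exactly the line shape of ULDM.

At finite $\delta$, the bias of $\mathcal Y$ is at most $\sin2\eta$ times the GW power in the band. It is only $O(\delta^2)$ times that power if the population has no net circular polarization in any direction (Appendix~\ref{ap:arm}).

Overlapping sources do contribute to the fluctuations of $\mathcal Y$. Let $C$ be the covariance of the data for $d=0$, with the contribution of each individual binary multiplied by $4/\pi$. Let $s^2=\mathrm{tr}[(WC)^2]$, and let $s_1\le s$ be the largest modulus of an eigenvalue of $WC$. Appendix~\ref{ap:fa} shows that, in the absence of ULDM and for all $x>0$,
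\begin{equation}\label{eq:tail}
\Pr\left(\mathcal Y-\mathbb E\mathcal Y\ge s\sqrt{2x}+s_1x\right)\le e^{-x}.
\end{equation}
This holds for any finite number of binaries, without a central limit approximation. For binaries and white noise, and $\delta\to0$,
\begin{equation}
s^2\le M+\frac8\pi\sum_m\|g_m\|^2+\frac{16}{\pi^2}\sum_{m\ne m'}|\langle g_m,Wg_{m'}\rangle|^2 .
\end{equation}
The terms $m=m'$ are absent because of the selection rule. One loud, unsubtracted binary therefore raises the threshold on $\mathcal Y$ only in proportion to its amplitude. By contrast, the power it leaks into a ULDM matched filter grows as its amplitude squared.

\subsubsection{A test that needs no estimate of the foreground}

The threshold in Eq.~\eqref{eq:tail} depends on the foreground level. If all components are Gaussian, this dependence can be removed. Fix a unit-norm ULDM template $\hat d$ with $\theta>0$. Let $F=|\langle\hat d,z\rangle|^2$ be the fitted power and $R=\|z\|^2-F$ the residual power. In the absence of ULDM, Appendix~\ref{ap:fa} proves that
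\begin{equation}\label{eq:ratio}
\Pr\left(F\ge\Lambda R\right)\le\frac{\gamma}{\gamma+\Lambda}\qquad\text{for all }\Lambda\ge\gamma=\cot^2\theta .
\end{equation}
The bound is uniform over the strength, sky map, polarization and spectrum of the background, including arbitrarily narrow lines. For the mean halo wind and $\delta\to0$, $\gamma\le1.33$. A loud ULDM signal in noise has $F\simeq\rho^2/2$ and $R\simeq M$. It is then accepted with a false-alarm probability of at most about $2\gamma M/\rho^2$ per template, against all such backgrounds at once.

Little can be gained without further assumptions. Take $\delta\to0$, $v_0=0$ and a wind along the pole, so that $d\propto(\bar w,w)$, $\kappa=1$ and $\gamma=1$. Consider two loud Gaussian lines from the pole, $g_1\propto(9\bar w,\bar w^5)$ and $g_2\propto(w^5,9w)$, with equal power. Then
\begin{equation}
\frac{F}{F+R}=\frac{81}{82}\,\frac{|\xi_1+\xi_2|^2}{2(|\xi_1|^2+|\xi_2|^2)},
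\end{equation}
which is uniformly distributed on $[0,81/82]$. The true probability differs from the bound \eqref{eq:ratio} by less than $1/81$.

\subsubsection{Exact degeneracy with eleven tuned binaries}

The independence assumed in Eq.~\eqref{eq:pop} cannot be dropped. Let the amplitudes in Eq.~\eqref{eq:polar} depend on time, and choose
\begin{equation}
h_R=\frac{9d_+-w^4d_-}{80},\qquad h_L=\frac{9d_--\bar w^4d_+}{80}.
\end{equation}
Substitution gives $g=d$. For a plane wave, or for any constant $\vec a$, $d_+$ contains only the powers $w^0,w^{-1},w^{-2}$, and $d_-$ only $w^0,w^1,w^2$. The solution is therefore a sum of at most eleven monochromatic polar binaries, with frequencies $f+n/\mathrm{yr}$ for $n=0,\pm1,\pm2,\pm4,\pm5,\pm6$.

Five binaries already come close. The choice $(h_R,h_L)=(d_+,d_-)$ gives $g=9d+(w^4d_-,\bar w^4d_+)$, whose second term is orthogonal to $d$. The mismatch is then $1/82$. In the long-wavelength limit, no analysis of $A$ and $E$ can distinguish ULDM from \emph{every} finite set of GBs. Discrimination must be statistical, as in Eqs.~\eqref{eq:unbiased}--\eqref{eq:ratio}.

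\section{Discussion}\label{sec:discussion}

We have shown that the orbit of LISA sends GWs and ULDM to opposite annual harmonics of one quadratic observable. For a single source, this turns the numerical finding of \cite{Gue} into a bound valid for all GB parameters and all wind velocities, with a nearly optimal constant. For many sources, it gives an estimator with no GW bias in the long-wavelength limit. Unlike the null channel of \cite{Xu}, this estimator rejects all directions at once and keeps an order-one response to ULDM. The results also apply to Taiji, which has the same type of orbit.

Some limitations remain. We have not computed the effect of arm flexing, which should perturb the signals at the percent level. We have also neglected the variation of the ULDM phase across the constellation. Its relative size is of order $V/(c\delta)\simeq0.02\,(\mathrm{mHz}/f)$, so it matters at the lowest frequencies. Both effects lower $\theta$ as described below Eq.~\eqref{eq:main}. Sources whose amplitude or polarization changes during the observation, such as massive black hole mergers, are not covered and must be subtracted first. Finally, our single-source bound is weaker for the stochastic field than for a plane wave, and we do not know its optimal value.

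A natural next step is to evaluate $\mathcal Y$ on a simulated Galaxy with numerical orbits and data gaps, as a check on ULDM candidates found by a global fit.

\appendix

\section{Response of the circular combinations}\label{ap:tdi}

Indices are taken modulo 3. The arm opposite spacecraft $j$ has midpoint $-L\hat r_j/(2\sqrt3)$ and direction
\begin{equation}\label{eq:n}
\hat n_j=\frac{\hat r_{j+1}-\hat r_{j+2}}{\sqrt3}=\frac{\vec e\,e^{-i\varphi_j}-\bar{\vec e}\,e^{i\varphi_j}}{i\sqrt2}.
\end{equation}
Up to a TDI factor common to all channels and signals, $X_j$ is the round-trip path perturbation along $+\hat n_{j+1}$ minus that along $-\hat n_{j+2}$, both starting from spacecraft $j$.

\subsection{Scalar ultralight dark matter}

A common displacement $\vec\chi(t)=\vec a\,e^{i\omega t}$ changes the round trip along a direction $\hat n$ by
\begin{equation}
\hat n\cdot\left[2\vec\chi(t-L/c)-\vec\chi(t)-\vec\chi(t-2L/c)\right]=4\sin^2(\delta/2)\,\hat n\cdot\vec\chi(t-L/c).
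\end{equation}
Hence $X_j\propto(\hat n_{j+1}+\hat n_{j+2})\cdot\vec a=-\hat n_j\cdot\vec a$. Inserting Eq.~\eqref{eq:n} into Eq.~\eqref{eq:z} gives $z=-\sqrt{3/2}\,(\bar{\vec e}\cdot\vec a,\ \vec e\cdot\vec a)$, which is Eq.~\eqref{eq:d}.

\subsection{Gravitational waves}

For a wave propagating along $\hat k$, define $H_j=\hat n_j\cdot h\cdot\hat n_j$, $\mu_j=\hat k\cdot\hat n_j$ and $\psi_j=\delta\,\hat k\cdot\hat r_j/(2\sqrt3)$. The standard round-trip response (see, e.g., Eqs.~(14) and (15) of \cite{Mathur}), referred to the midpoint of the arm, is proportional to $uH_je^{i\psi_j}(\mathcal T^e_j\pm i\mathcal T^o_j)$ for the outward direction $\pm\hat n_j$. Here
\begin{equation}\label{eq:T}
\mathcal T_j^e=\cos\frac\delta2\int_0^1\!dx\,\cos\frac{\delta x}2\cos\frac{\delta\mu_jx}2,\qquad
\mathcal T_j^o=-\sin\frac\delta2\int_0^1\!dx\,\sin\frac{\delta x}2\sin\frac{\delta\mu_jx}2 .
\end{equation}
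Eq.~\eqref{eq:z} then gives
\begin{equation}\label{eq:full}
g_\pm\propto u\sum_je^{\mp i\varphi_j}H_je^{i\psi_j}\left(\mathcal T^e_j\mp\mathcal T^o_j/\sqrt3\right).
\end{equation}
From Eq.~\eqref{eq:n},
\begin{equation}\label{eq:H}
H_j=\vec e\cdot h\cdot\bar{\vec e}-\tfrac12\left(\vec e\cdot h\cdot\vec e\;e^{-2i\varphi_j}+\bar{\vec e}\cdot h\cdot\bar{\vec e}\;e^{2i\varphi_j}\right).
\end{equation}
For $\delta\to0$, the sum in Eq.~\eqref{eq:full} reduces to $g^{(0)}=-\frac32(\vec e\cdot h\cdot\vec e,\ \bar{\vec e}\cdot h\cdot\bar{\vec e})$, which is Eq.~\eqref{eq:g}.

\section{Choice of the filter}\label{ap:filter}

\subsection{Plane wave}

If $V_\perp=0$, then $P[d]\propto\bar w^2$, and a filter proportional to $\bar w^2$ gives $\kappa=1$. Otherwise, Eq.~\eqref{eq:plane} gives
\begin{equation}
P[d]\propto e^{-2i\lambda}\left[9+6by+(b^2-6)y^2-2by^3+y^4\right].
\end{equation}
In the same units, the time average of $|d_+|^2+|d_-|^2$ is $2(10+|b|^2)$. Maximizing $\kappa$ is a classical type of extremal problem for bounded analytic functions \cite{Duren}. This suggests the Blaschke product
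\begin{equation}
\Omega=e^{-2i\lambda}\,y\,\frac{\tau+\zeta y}{1+\zeta\bar\tau y},\qquad|\tau|\le1,\quad|\zeta|=1 ,
\end{equation}
understood as $e^{-2i\lambda}\tau y$ if $|\tau|=1$. It satisfies Eq.~\eqref{eq:filter}. The fraction has the expansion $\tau+(1-|\tau|^2)(\zeta y-\zeta^2\bar\tau y^2+\zeta^3\bar\tau^2y^3-\dots)$. Therefore $\kappa=J/(10+|b|^2)$, where
\begin{equation}
J=6\,\mathrm{Re}(b\bar\tau)+(1-|\tau|^2)\,\mathrm{Re}\left[\bar\zeta(b^2-6)+2\bar\zeta^2b\tau+\bar\zeta^3\tau^2\right].
\end{equation}
To prove $\kappa\ge3/5$, we need $J\ge6+\frac35|b|^2$. There are three cases.
\begin{itemize}
\item For $|b|\le2$, take $\tau=b/2$ and $\zeta=-1$. Then
\[
J=3|b|^2+\left(1-\tfrac14|b|^2\right)\left(6-\tfrac14\mathrm{Re}\,b^2\right)\ge6+\tfrac54|b|^2 .
\]
\item For $2\le|b|\le6$, take $\tau=b/|b|$. Then $J=6|b|$. The difference $6|b|-6-\frac35|b|^2$ is concave in $|b|$ and positive at both ends of the interval.
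\item For $|b|\ge6$, take $\tau=0$ and $\zeta=b^2/|b|^2$. Then $J\ge|b|^2-6\ge6+\frac35|b|^2$.
\end{itemize}

For the halo wind, take $\tau=0.6\,e^{i\beta}$ and $\zeta=e^{2i\beta}$, with $\beta=\arg b$. Then
\begin{equation}
J=3.6|b|+0.64\left[|b|^2+(1.2|b|-6)\cos2\beta+0.36\cos4\beta\right].
\end{equation}
At latitude $59.91^\circ$, $\mathrm{Re}\,b=5.978$. For $v_0=0$ this gives $\kappa=0.992$. For $v_0=30$ km/s, $\mathrm{Im}\,b=-0.80$ at a wind speed of 300 km/s and $-1.04$ at 230 km/s. These give $\kappa=0.991$ and $0.990$.

\subsection{Arbitrary constant polarization}

Let $G=\mathrm{Re}(\vec a\,\vec a^{\,\dagger})$, normalized to unit trace. After multiplying $d$ by $4\sqrt2$, Eq.~\eqref{eq:rule} gives
\begin{equation}
q_1=12\sqrt3\,(G_{xz}-iG_{yz}),\qquad q_2=12G_{zz}-6(G_{xx}+G_{yy}),\qquad q_4=G_{xx}-G_{yy}+2iG_{xy}.
\end{equation}
The time average of $|d_+|^2+|d_-|^2$ is $20+4G_{zz}\le24$. The matrix $G$ has rank at most two, so $\mathrm{tr}\,G^2\ge1/2$ and
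\begin{equation}
\frac16\le\mathrm{tr}\left[(G-\tfrac13\mathbb 1)^2\right]=\frac{|q_1|^2+|q_2|^2}{216}+\frac{|q_4|^2}2 .
\end{equation}
Hence one of these three coefficients satisfies $|q_n|^2\ge18/55$. The filter $\Omega=\bar w^nq_n/|q_n|$ gives $\kappa\ge|q_n|/12>1/21$.

\section{Finite armlength correction}\label{ap:arm}

Let $\delta\le1$. We drop the phase $u$, which cancels in what follows, and divide the sum in Eq.~\eqref{eq:full} by $\mathcal T_0=\sin\delta/\delta$. We then write $g=g^{(0)}+g^{(1)}+g^{(2)}$, with $g^{(1)}_\pm=i\sum_je^{\mp i\varphi_j}H_j\psi_j$. Single bars denote the norm in $\mathbb C^2$ at a given time.

\subsection{Size of the corrections}

Let $\hat N=(-\sqrt3\cos\alpha,-\sqrt3\sin\alpha,1)/2$ be the normal to the constellation, and let $\mu_0=\hat k\cdot\hat N$. In the polarization basis adapted to $\hat N$,
\begin{equation}\label{eq:g0}
|g^{(0)}|^2=\tfrac94\left[\tfrac12(1+\mu_0^2)^2|h_+|^2+2\mu_0^2|h_\times|^2\right],\qquad
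|\vec e\cdot h\cdot\bar{\vec e}|=\tfrac12(1-\mu_0^2)|h_+| .
\end{equation}
With Eq.~\eqref{eq:H}, this gives
\begin{equation}
\sum_j|H_j|^2=\tfrac13|g^{(0)}|^2+3|\vec e\cdot h\cdot\bar{\vec e}|^2\le|g^{(0)}|^2 .
\end{equation}
For any numbers $c_j$, we also have $\sum_\pm|\sum_je^{\mp i\varphi_j}c_j|^2\le3\sum_j|c_j|^2$. Since $|\psi_j|\le\delta/(2\sqrt3)$, it follows that
\begin{equation}
|g^{(1)}|\le\tfrac12\delta\,|g^{(0)}| .
\end{equation}

In Eq.~\eqref{eq:T}, the weight $\cos(\delta x/2)$ is positive and decreasing, so the weighted mean of $x^2$ is at most $1/3$. Hence $|\mathcal T_j^e/\mathcal T_0-1|\le\delta^2\mu_j^2/24$. Using $(\hat k\cdot\hat r_j)^2+\mu_j^2\le1$, we obtain
\begin{equation}
\left|e^{i\psi_j}\mathcal T_j^e/\mathcal T_0-1-i\psi_j\right|\le\frac{\psi_j^2}2+\frac{\delta^2\mu_j^2}{24}\le\frac{\delta^2}{24}.
\end{equation}
Moreover, $|\mathcal T_j^o|\le\delta^3|\mu_j|/24$ and $\sum_j\mu_j^2\le3/2$. The Cauchy--Schwarz inequality then gives
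\begin{equation}
|g^{(2)}|\le\left(\frac{\sqrt3\,\delta^2}{24}+\frac{\delta^3}{24\sin1}\right)|g^{(0)}|\le\frac{\delta^2}8|g^{(0)}| .
\end{equation}

\subsection{First-order terms}

Let $\mathcal V=\mathrm{Im}(h_+\bar h_\times)$ measure the circular polarization, in a right-handed basis. The geometry of the triangle gives
\begin{equation}
\mathrm{Im}(H_{j+1}\bar H_{j+2})=-\sqrt3\,\mathcal V\mu_0\left(\tfrac12+\mu_{j+1}\mu_{j+2}\right),\qquad
\psi_{j+1}-\psi_{j+2}=\tfrac12\delta\mu_j .
\end{equation}
The first identity follows from writing the $+$ and $\times$ patterns of an arm as the real and imaginary parts of the square of its complex projection on the wave front.

We use $e^{-i(\varphi_{j+1}+\varphi_{j+2})}=e^{i\varphi_j}$ and $\sum_je^{i\varphi_j}=\sum_j\mu_j=0$. The terms of $P[g]$ and $|g|^2$ that are linear in $g^{(1)}$ are then
\begin{align}
P^{(1)}&=-\delta\sum_je^{i\varphi_j}\mu_j\,\mathrm{Im}(H_{j+1}\bar H_{j+2})
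=-i\frac{3\sqrt3}{2\sqrt2}\,\delta\,\mathcal V\,(\hat k\cdot\hat N)(\hat k\cdot\vec e),\label{eq:P1}\\
2\,\mathrm{Re}\,g^{(0)\dagger}g^{(1)}&=\delta\sum_j\mu_j\,\mathrm{Im}(H_{j+1}\bar H_{j+2})
=-3\sqrt3\,\delta\,\mathcal V\mu_0\mu_1\mu_2\mu_3 .\label{eq:N1}
\end{align}
Both are proportional to $\mathcal V$. This proves the $O(\delta^2)$ bias stated below Eq.~\eqref{eq:unbiased}.

The only negative harmonic of $P^{(1)}$ is $\bar w$. Its coefficient has modulus $\frac{27}{64}\delta|\mathcal V|(k_x^2+k_y^2)$, and $|\mathcal V|\le|h|^2/4$, where $|h|^2=h_{ab}\bar h_{ab}$. The five harmonics of $\vec e\otimes\vec e$ are orthogonal traceless tensors, with squared norms $(81,108,54,12,1)/256$. Those of $\bar{\vec e}\otimes\bar{\vec e}$ have the same norms in reverse order. The time average of $|g^{(0)}|^2$ is therefore at least $\frac94\cdot\frac{82}{256}|h|^2$. Since $|\Omega_1|\le1$,
\begin{equation}
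\left|2\,\mathrm{Re}\langle g^{(0)},Wg^{(1)}\rangle\right|\le\tfrac{12}{41}\delta\,\|g^{(0)}\|^2\le0.3\,\delta\,\|g^{(0)}\|^2 .
\end{equation}
Next, $|\mu_1\mu_2\mu_3|\le1/4$, and Eq.~\eqref{eq:g0} gives $|g^{(0)}|^2\ge\frac92|\mu_0\mathcal V|$. Eq.~\eqref{eq:N1} is thus at most $0.29\,\delta|g^{(0)}|^2$ in modulus.

\subsection{Final bound}

Put $g'=g^{(0)}+g^{(1)}$ and $\varrho=\|g^{(1)}\|^2/\|g^{(0)}\|^2\le\delta^2/4$. Since $\mathcal Y[g^{(0)}]=0$,
\begin{equation}
\frac{|\mathcal Y[g']|}{\|g'\|^2}\le\frac{0.3\delta+\varrho}{1-0.29\delta+\varrho}
\le\frac{0.3\delta+\delta^2/4}{1-0.29\delta+\delta^2/4}\le0.328\,\delta+0.274\,\delta^2 .
\end{equation}
Using $\arcsin x\le1.08x$ for $0\le x\le0.61$, we get $|\vartheta(g')-\pi/4|\le0.178\,\delta+0.148\,\delta^2$. Because $\|g'\|^2\ge0.71\|g^{(0)}\|^2$, adding $g^{(2)}$ changes $\vartheta$ by at most $\arcsin[\delta^2/(8\sqrt{0.71})]\le0.149\,\delta^2$. The sum of the two contributions is at most $\eta$, which proves Eq.~\eqref{eq:eta}.

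\section{False-alarm probabilities}\label{ap:fa}

\subsection{Fluctuations of the estimator}

We use a standard comparison with Gaussian variables \cite{Ledoux}. Multiply each phase factor $\xi_m$ by an independent Rayleigh variable of unit mean, whose mean square is $4/\pi$. The resulting vector $z'$ is Gaussian, with covariance $C$.

Averaging over the Rayleigh variables leaves the cross terms of $\mathcal Y$ unchanged and shifts the self terms by a constant. Thus $\mathcal Y[z]-\mathbb E\mathcal Y[z]$ is a conditional mean of $\mathcal Y[z']-\mathbb E\mathcal Y[z']$. The latter equals $\sum_i\lambda_i(\mathcal E_i-1)$, where the $\lambda_i$ are the eigenvalues of $C^{1/2}WC^{1/2}$ and the $\mathcal E_i$ are independent unit exponential variables. By Jensen's inequality, for $0<t<1/s_1$,
\begin{equation}
\ln\mathbb E\,e^{t(\mathcal Y-\mathbb E\mathcal Y)}\le\sum_i\left[-\ln(1-t\lambda_i)-t\lambda_i\right]\le\frac{t^2s^2}{2(1-ts_1)} .
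\end{equation}
The Chernoff bound for such sub-gamma variables (Sec.~2.4 of \cite{BLM}) is Eq.~\eqref{eq:tail}.

\subsection{Ratio test}

By Eq.~\eqref{eq:main}, the contribution of each GW component to $\mathbb EF$ is at most $\gamma$ times its contribution to $\mathbb ER$. The noise contributes $1$ and $M-1$ respectively, and $\gamma\ge1$. Hence $\mathbb EF\le\gamma\,\mathbb ER$.

In whitened variables, $F-\Lambda R$ is a rank-one positive form minus a positive semidefinite form. It has one positive eigenvalue $\lambda_0\le\mathbb EF$, and we denote the others by $-\lambda_i$. Taking the trace gives
\begin{equation}
\sum_{i\ge1}\lambda_i-\lambda_0=\Lambda\,\mathbb ER-\mathbb EF\ge(\Lambda/\gamma-1)\lambda_0 ,
\end{equation}
so that $\sum_{i\ge1}\lambda_i\ge\lambda_0\Lambda/\gamma$. Therefore
\begin{equation}
\Pr(F\ge\Lambda R)=\Pr\Big(\lambda_0\mathcal E_0\ge\sum_{i\ge1}\lambda_i\mathcal E_i\Big)
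=\prod_{i\ge1}\frac1{1+\lambda_i/\lambda_0}\le\frac1{1+\Lambda/\gamma},
\end{equation}
which is Eq.~\eqref{eq:ratio}.

\end{document}
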